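\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Jac}{\mathcal J}
\newcommand{\Br}{\mathcal B}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Balanced manifolds with vanishing holomorphic sectional curvature]
{Compact balanced manifolds with vanishing holomorphic sectional curvature}
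\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Chern connection, the constant holomorphic sectional curvature
conjecture is undecided only when the constant is zero and the complex
dimension is four, five or six. We prove that a compact balanced fourfold
with vanishing holomorphic sectional curvature is Chern flat if and only if
its canonical or anticanonical bundle is pseudoeffective. In particular, the
Chern--Ricci flat counterexamples found by Qin and Tian in dimension seven
have no analogue in dimension four. In every dimension, we classify the
compact balanced manifolds with vanishing holomorphic sectional curvature on
which the tangent vectors of Brody curves are somewhere dense. Their
universal covers are products of a complex Lie group and copies of the
seven-dimensional affine quadric. Within this class, the conjecture holds
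exactly in dimensions at most six.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The holomorphic sectional curvature of a K\"ahler metric determines its
curvature tensor, and it is constant precisely when the metric is locally a
complex space form. For a Hermitian manifold $(M^n,g)$ with Chern connection
$\nabla$ and Chern curvature $R$, the holomorphic sectional curvature
\[
 H(v)=\frac{R(v,\bar v,v,\bar v)}{|v|^4},\qquad 0\ne v\in T^{1,0}M,
\]
records only one component of $R$. The following conjecture predicts that
compactness makes up for the missing information.

\begin{conjecture}\label{conj}
Let $(M^n,g)$, $n\ge2$, be a compact Hermitian manifold with $H\equiv c$.
Then $g$ is K\"ahler when $c\ne0$, and $R=0$ when $c=0$.
\end{conjecture}

By Boothby \cite{Boothby}, a compact Chern flat manifold is covered by a
complex Lie group with a left invariant metric. For surfaces,
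Conjecture~\ref{conj} is a theorem of Balas--Gauduchon \cite{BG} and
Apostolov--Davidov--Mu\v{s}karov \cite{ADM}. For locally conformally
K\"ahler manifolds it is due to Chen--Chen--Nie \cite{CCN} and Huang--Wan
\cite{HW}.

Our starting point is the theorem of Chen and Li \cite{CL}, who proved the
conjecture for balanced threefolds with $c\le0$. Here $g$ is \emph{balanced}
if its fundamental form satisfies $d\omega^{n-1}=0$. Much has happened since.
Qin--Tian \cite{QT} and Chen--Zheng \cite{CZ} completed the case $n=3$, for
$c\neq0$ and $c=0$ respectively. Wang--Zheng \cite{WZ} proved the case
$c\ne0$ in all dimensions; as they explain, the case $c<0$ had been obtained
by Qin and Tian. On the other hand, Qin--Tian \cite[Theorem~E]{QT} showed that
the case $c=0$ fails for every $n\ge7$. Their examples are compact quotients
of the seven-dimensional affine quadric, multiplied by tori. These are
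balanced, and all their Chern--Ricci tensors vanish.

What remains is the case $c=0$ with $4\le n\le6$, which is left open in
\cite{QT,WZ}. In these dimensions flatness is known for special classes, among
them complex nilmanifolds \cite{LZ}, manifolds in Fujiki's class \cite{QT},
metrics of vanishing real bisectional curvature \cite{Tang}, and balanced
metrics with parallel Bismut torsion \cite{WZ4,WZbtp}.

Our first result concerns dimension four.

\begin{theorem}\label{thm:four}
Let $(M^4,g)$ be a compact connected Hermitian fourfold with $H\equiv0$. The
following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is Chern flat.
\item[(ii)] $g$ is balanced, and $K_M$ or $K_M^{-1}$ is pseudoeffective.
\item[(iii)] The first or the second Chern--Ricci tensor of $g$ is
nonpositive on $M$.
\end{enumerate}
\end{theorem}

Together with \cite{WZ}, this proves Conjecture~\ref{conj} for balanced
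fourfolds of nonnegative Kodaira dimension, and for balanced fourfolds whose
first Bott--Chern class vanishes.

Our second result explains the role of dimension seven. A \emph{Brody curve}
in a compact complex manifold $M$ is a holomorphic map $f:\C\to M$ with
bounded derivative. Put
\[
 \Br(M)=\{f'(0): f\text{ is a Brody curve}\}\subset T^{1,0}M.
\]
This set does not depend on a metric. We call it \emph{somewhere dense} if its
closure has an interior point. We say that $g$ has \emph{skew curvature} if
\begin{equation}\label{eq:skew}
 R(x,\bar y)z=-R(z,\bar y)x\qquad\text{for all }x,y,z\in T^{1,0}M.
\end{equation}
Finally, let $Q^7=\{z\in\C^8: z_1^2+\dots+z_8^2=1\}=\Spin(7,1)/G_2$, and let
$g_Q$ be its invariant Hermitian metric, which is unique up to scale; see
Subsection~\ref{sub:quadric}.

\begin{theorem}\label{thm:class}
Let $(M^n,g)$ be a compact connected Hermitian manifold. The following are
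equivalent.
\begin{enumerate}
\item[(i)] $g$ is balanced, $H\equiv0$, and $\Br(M)$ is somewhere dense.
\item[(ii)] $g$ is balanced and has skew curvature.
\item[(iii)] The universal cover of $(M,g)$ is holomorphically isometric to
\[
 G\times(Q^7,c_1g_Q)\times\dots\times(Q^7,c_kg_Q),
\]
where $k\ge0$, the $c_a$ are positive constants, and $G$ is a simply
connected complex Lie group, possibly trivial, with a left invariant
Hermitian metric.
\end{enumerate}
In this case $\Br(M)=T^{1,0}M$, and $g$ is Chern flat if and only if $k=0$.
\end{theorem}

\begin{corollary}\label{cor:six}
Let $(M^n,g)$ be a compact connected balanced manifold with $H\equiv0$. If
$n\le6$, then $g$ is Chern flat if and only if $\Br(M)$ is somewhere dense.
This equivalence fails for every $n\ge7$. For $n=7$, the only exceptions are
the compact quotients of $(Q^7,g_Q)$, up to scaling.
\end{corollary}

Theorem~\ref{thm:class} is a Hermitian counterpart of the theorem of Cartan
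and Schouten \cite{CS} on flat metric connections with skew torsion, where the
factors are Lie groups and the round $S^7$. Like the proof of that theorem by
Agricola--Friedrich \cite{AF}, ours passes through the skew-torsion holonomy
theorem of Olmos--Reggiani \cite{OR} and Nagy \cite{Nagy}. The group $G_2$
also occurs in Ni's classification \cite{Ni} of Hermitian connections with
parallel torsion. We assume neither parallel torsion nor homogeneity.

We do not settle Conjecture~\ref{conj} in dimensions four to six. Each of our
additional hypotheses holds on every compact Chern flat manifold, but we
cannot deduce any of them from $H\equiv0$ alone.

Section~\ref{sec:prelim} collects the basic identities.
Section~\ref{sec:four} proves Theorem~\ref{thm:four}. As in \cite{ZZ,CL}, we
compare the $L^2$ norms of the two derivatives of the torsion. The additional
ingredients are an integral formula for the Jacobiator of the torsion and an
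algebraic identity special to dimension at most four.
Section~\ref{sec:brody} treats Brody curves and the quadric.
Sections~\ref{sec:split} and \ref{sec:factors} prove Theorem~\ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature, torsion, and the Bianchi identities}

All manifolds are connected. Let $T$ be the torsion of $\nabla$, and let
$\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$. We
write $\ip xy=g(x,\bar y)$. In a local unitary frame $\{e_i\}$, put
\[
 T(e_i,e_k)=T^\ell_{ik}e_\ell,\qquad
 R_{i\bar jk\bar\ell}=\ip{R(e_i,\bar e_j)e_k}{e_\ell},
\]
so that $\overline{R_{i\bar jk\bar\ell}}=R_{j\bar i\ell\bar k}$. Repeated
indices are summed, and an index after a comma denotes a covariant
derivative. Squared norms are sums over all ordered indices, and
$\norm{\cdot}$ is the $L^2$ norm. The \emph{Jacobiator} of $T$ is
\begin{equation}\label{eq:jac}
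 \Jac^\ell_{mik}=T^r_{mi}T^\ell_{rk}+T^r_{ik}T^\ell_{rm}+T^r_{km}T^\ell_{ri}.
\end{equation}
It is alternating in $m,i,k$. Since $T$ has no mixed component and $R$ has
type $(1,1)$, the Bianchi identities read
\begin{align}
 T^\ell_{ik,\bar j}&=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},
 \label{eq:b1}\\
 T^\ell_{ik,m}+T^\ell_{km,i}+T^\ell_{mi,k}&=-\Jac^\ell_{mik},
 \label{eq:b2}\\
 R_{i\bar jk\bar\ell,m}-R_{m\bar jk\bar\ell,i}
 &=-T^r_{mi}R_{r\bar jk\bar\ell}.
 \label{eq:b3}
\end{align}
The four Chern--Ricci tensors are
\[
 \rho^{(1)}_{i\bar j}=R_{i\bar jk\bar k},\quad
 \rho^{(2)}_{i\bar j}=R_{k\bar ki\bar j},\quad
 \rho^{(3)}_{i\bar j}=R_{i\bar kk\bar j},\quad
 \rho^{(4)}_{i\bar j}=R_{k\bar ji\bar k}.
\]
The first two are Hermitian and have the same trace $s$. The last two are
adjoint to each other and have the same trace.

\subsection{Integration by parts}

The torsion one-form is $\eta_i=T^k_{ki}$, and $g$ is balanced if and only if
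$\eta=0$. If $M$ is compact, every $(1,0)$ vector field $Z$ satisfies
\begin{equation}\label{eq:div}
 \int_M Z^i{}_{,i}=\int_M\eta_iZ^i,
\end{equation}
where we integrate against $\omega^n/n!$; see \cite{Gauduchon}. On a compact
balanced manifold, covariant derivatives can therefore be integrated by parts
without correction terms. This gives the standard Bochner formula.

\begin{lemma}\label{lem:bochner}
Let $(M,g)$ be compact and balanced, with $\rho^{(2)}=0$. Then
$\norm{\nabla'S}=\norm{\nabla''S}$ for every tensor field $S$. In particular,
holomorphic tensor fields are parallel.
\end{lemma}

\begin{proof}
Integration by parts gives
$\norm{\nabla'S}^2-\norm{\nabla''S}^2
=\int_M\ip{R(e_k,\bar e_k)\cdot S}{S}$.
The endomorphism $R(e_k,\bar e_k)$, summed over $k$, is $\rho^{(2)}$.
\end{proof}

\subsection{Vanishing holomorphic sectional curvature}

By polarization, $H\equiv0$ means that the part of $R_{i\bar jk\bar\ell}$
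symmetric both in $i,k$ and in $j,\ell$ vanishes. In this case there is an
orthogonal decomposition
\begin{equation}\label{eq:ABN}
 R_{i\bar jk\bar\ell}
 =A_{ik\bar j\bar\ell}+B_{ik\bar j\bar\ell}+N_{ik\bar j\bar\ell}.
\end{equation}
Here $A$ is symmetric in $i,k$ and skew in $j,\ell$, the tensor $B$ is skew in
$i,k$ and symmetric in $j,\ell$, and $N$ is skew in both pairs. The Hermitian
symmetry of $R$ and \eqref{eq:b1} give
\begin{equation}\label{eq:conj}
 \overline{A_{ik\bar j\bar\ell}}=B_{j\ell\bar i\bar k},\qquad
 \overline{N_{ik\bar j\bar\ell}}=N_{j\ell\bar i\bar k},\qquad
 T^\ell_{ik,\bar j}=-2(B+N)_{ik\bar j\bar\ell}.
\end{equation}
Thus $g$ has skew curvature if and only if $H\equiv0$ and $B=0$. In that case
$R_{i\bar jk\bar\ell}$ is also skew in $j,\ell$.

The next lemma is essentially known; compare \cite{BT,CL,QT}.

\begin{lemma}\label{lem:ricci}
Let $(M^n,g)$ be compact with $H\equiv0$. Each of the following conditions
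implies that $g$ is balanced and that all four Chern--Ricci tensors vanish.
\begin{enumerate}
\item[(a)] $\rho^{(1)}\le0$ or $\rho^{(2)}\le0$.
\item[(b)] $g$ is balanced, and $K_M$ or $K_M^{-1}$ is pseudoeffective.
\item[(c)] $g$ is balanced and has skew curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting the polarized equation $H\equiv0$ and \eqref{eq:b1}, we obtain
\[
 \rho^{(1)}+\rho^{(2)}+\rho^{(3)}+\rho^{(4)}=0,\qquad
 \eta_{i,\bar j}=\rho^{(1)}_{i\bar j}-\rho^{(4)}_{i\bar j}.
\]
Hence $\eta_{i,\bar i}=2s$. Formula \eqref{eq:div} with $Z^i=\bar\eta_i$ gives
$2\int_Ms=\norm{\eta}^2$. If $\eta=0$, then
\begin{equation}\label{eq:ricbal}
 \rho^{(3)}=\rho^{(4)}=\rho^{(1)},\qquad \rho^{(2)}=-3\rho^{(1)},\qquad s=0.
\end{equation}

In case (a) we have $s\le0$, so $\eta=0$ and $s=0$. A semidefinite tensor with
zero trace vanishes, and \eqref{eq:ricbal} applies.

In case (b), regard $\rho^{(1)}$ as a real $(1,1)$-form. For one choice of
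sign there is an integrable function $u$ such that the current
$\Theta=\pm\rho^{(1)}+\ii\,\partial\bar\partial u$ is positive. Since $s=0$
and $d\omega^{n-1}=0$, we have $\int_M\Theta\wedge\omega^{n-1}=0$, so
$\Theta=0$. Taking the trace gives
$g^{i\bar j}\partial_i\partial_{\bar j}u=0$. By elliptic regularity and the
maximum principle, $u$ is constant. Hence $\rho^{(1)}=0$.

In case (c) we have $\rho^{(4)}=-\rho^{(1)}$, and \eqref{eq:ricbal} gives the
result.
\end{proof}

\section{Global torsion identities and the four-dimensional case}
\label{sec:four}

\subsection{The integral identities}

In this subsection $(M^n,g)$ is compact and balanced, $H\equiv0$, and all four
Chern--Ricci tensors vanish. The dimension is arbitrary. Every contraction of
a barred with an unbarred index of $A$, $B$ or $N$ is then zero. For a tensor
$E$ of the same type as these, define
\[
 X(E)=E_{ik\bar j\bar\ell}\,T^r_{j\ell}\,\overline{T^r_{ik}},\qquad
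 Y(E)=E_{ik\bar j\bar\ell}\,T^i_{jr}\,\overline{T^\ell_{kr}}.
\]
By \eqref{eq:conj} and the symmetries of $A$, $B$ and $N$,
\begin{equation}\label{eq:reality}
 X(B)=0,\qquad X(N),\,Y(N)\in\R,\qquad \overline{Y(A)}=-Y(B).
\end{equation}

\begin{lemma}\label{lem:Y}
We have
\[
 \int_MY(N)=2\norm B^2+2\norm N^2,\qquad \re\int_MY(B)=2\norm B^2.
\]
\end{lemma}

\begin{proof}
Contract $m$ with $j$ in \eqref{eq:b3}, and separately $m$ with $\ell$. Since
$\rho^{(2)}=\rho^{(4)}=0$, we get
\begin{equation}\label{eq:divR}
 R_{i\bar jk\bar\ell,j}=-T^r_{ji}R_{r\bar jk\bar\ell},\qquad
 R_{i\bar jk\bar\ell,\ell}=-T^r_{\ell i}R_{r\bar jk\bar\ell}.
\end{equation}
Multiply the first equation by $\overline{T^\ell_{ik}}$ and integrate. By
\eqref{eq:conj}, the left side becomes
\[
 -\int_MR_{i\bar jk\bar\ell}\,\overline{T^\ell_{ik,\bar j}}
 =2\norm B^2+2\norm N^2.
\]
The integrand on the right is
$R_{r\bar jk\bar\ell}T^r_{ji}\overline{T^\ell_{ki}}=Y(A+B+N)$. Its real part
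is $Y(N)$ by \eqref{eq:reality}. This proves the first formula.

Now multiply the second equation by $\overline{T^j_{ik}}$ and integrate. The
left side becomes
\[
 -\int_MR_{i\bar jk\bar\ell}\,\overline{T^j_{ik,\bar\ell}}
 =2\norm B^2-2\norm N^2.
\]
The integrand on the right is
$R_{r\bar jk\bar\ell}T^r_{\ell i}\overline{T^j_{ki}}=Y(-A+B-N)$. Its real part
is $2\re Y(B)-Y(N)$. Adding the first formula gives the second.
\end{proof}

\begin{lemma}\label{lem:jac}
We have
\[
 \norm{\Jac}^2=6\int_MX(N)+48\norm B^2+24\norm N^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:b2} and integration by parts,
\begin{equation}\label{eq:jacparts}
 \norm\Jac^2=-3\int_M\Jac^\ell_{mik}\overline{T^\ell_{ik,m}}
 =3\int_M\Jac^\ell_{mik,\bar m}\overline{T^\ell_{ik}}.
\end{equation}
Put $F=B+N$. Differentiating \eqref{eq:jac} produces six terms. In three of
them the differentiated factor carries the index $m$. These contain a trace of
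$F$ and vanish. The other three give
\[
 \Jac^\ell_{mik,\bar m}
 =-2\bigl(T^r_{mi}F_{rk\bar m\bar\ell}+F_{ik\bar m\bar r}T^\ell_{rm}
 +T^r_{km}F_{ri\bar m\bar\ell}\bigr).
\]
After multiplication by $\overline{T^\ell_{ik}}$, the terms in parentheses
become $-Y(F)$, $-X(F)$ and $-Y(F)$, respectively. Hence
\[
 \norm\Jac^2=6\int_M\bigl(X(N)+2Y(B)+2Y(N)\bigr).
\]
Take real parts and apply Lemma~\ref{lem:Y}.
\end{proof}

Define $P^\ell_{mik}=T^\ell_{ik,m}+\frac13\Jac^\ell_{mik}$.

\begin{proposition}\label{prop:square}
In every dimension,
\begin{equation}\label{eq:square}
 3\norm P^2+4\norm B^2=4\norm N^2-2\int_MX(N).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:b2}, the alternating part of $\nabla'T$ is $-\frac13\Jac$. Thus
$P$ is orthogonal to $\Jac$. Lemma~\ref{lem:bochner} and \eqref{eq:conj} give
\[
 \norm P^2+\tfrac19\norm\Jac^2=\norm{\nabla'T}^2=\norm{\nabla''T}^2
 =4\norm B^2+4\norm N^2.
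\]
Substitute Lemma~\ref{lem:jac} and multiply by $3$.
\end{proof}

\subsection{An algebraic identity in dimension four}

The dimension enters only through the following lemma.

\begin{lemma}\label{lem:five}
Let $n\le4$. If $T$ and $N$ are trace-free, then $X(N)=4Y(N)$.
\end{lemma}

\begin{proof}
Alternation over five indices is zero in dimension at most four. Therefore
\[
 \sum_{\pi\in S_5}\operatorname{sgn}(\pi)\,
 N_{a_1a_2\bar a_{\pi(1)}\bar a_{\pi(2)}}\,
 T^{a_{\pi(3)}}_{a_3a_4}\,
 \overline{T^{a_5}_{a_{\pi(4)}a_{\pi(5)}}}=0,
\]
where $a_1,\dots,a_5$ are summed. A term contains a trace of $N$, $T$ or
$\overline T$, and hence vanishes, unless
\[
 \pi(1),\pi(2)\in\{3,4,5\},\qquad \pi(3)\in\{1,2,5\},\qquad
 \pi(4),\pi(5)\ne5.
\]
By skew-symmetry, the signed term does not change if we interchange the
positions $1,2$ or $4,5$ of $\pi$, or its values $1,2$ or $3,4$. Under these
operations the remaining permutations form two classes.

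There are four with $\pi(3)=5$. They are represented by
$(\pi(1),\dots,\pi(5))=(3,4,5,1,2)$, which is even and contributes $X(N)$.
There are sixteen with $\pi(3)\in\{1,2\}$. They are represented by
$(3,5,1,2,4)$, which is odd and contributes $-Y(N)$. Hence
$4X(N)-16Y(N)=0$.
\end{proof}

\subsection{Proof of the four-dimensional theorem}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If $R=0$, then (iii) holds and $K_M$ is Hermitian flat. By
Lemma~\ref{lem:ricci}(a), $g$ is balanced, so (ii) holds as well.

Assume (ii) or (iii). By Lemma~\ref{lem:ricci}, $g$ is balanced and its four
Chern--Ricci tensors vanish. Lemmas~\ref{lem:five} and \ref{lem:Y} give
$\int_MX(N)=8\norm B^2+8\norm N^2$. Thus \eqref{eq:square} becomes
\[
 3\norm P^2+20\norm B^2+12\norm N^2=0.
\]
Hence $B=N=0$. Then $A=0$ by \eqref{eq:conj}, and so $R=0$.
\end{proof}

\section{Brody curves and the seven-dimensional quadric}\label{sec:brody}

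\subsection{The symmetrized Chern connection}

Define a torsion-free connection by
\[
 D_xy=\nabla_xy-\tfrac12T(x,y).
\]
In holomorphic coordinates, let $\Gamma^\ell_{ik}$ be the Christoffel symbols
of $\nabla$. Those of $D$ are $\frac12(\Gamma^\ell_{ik}+\Gamma^\ell_{ki})$,
and $R_{i\bar jk}{}^\ell=-\partial_{\bar j}\Gamma^\ell_{ik}$. Hence \emph{$g$
has skew curvature if and only if $D$ is a holomorphic connection.}

\begin{proposition}\label{prop:brody}
Let $(M,g)$ be a compact Hermitian manifold. If $g$ has skew curvature, then
$H\equiv0$, the complex geodesics of $D$ are defined on all of $\C$, and
$\Br(M)=T^{1,0}M$. Conversely, if $H\equiv0$ and $\Br(M)$ is somewhere dense,
then $g$ has skew curvature.
\end{proposition}

\begin{proof}
Suppose that $g$ has skew curvature. Clearly $H\equiv0$. Since $D$ is
holomorphic, every $v\in T^{1,0}M$ is the initial velocity of a local complex
geodesic $f(t)$. We have $\nabla_tf'=D_tf'=0$, and $\nabla_{\bar t}f'=0$
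because $f$ is holomorphic. Thus $|f'|$ is constant. The sphere bundles of $M$
are compact, so the geodesic flow exists for all complex times and $f$ extends
to a Brody curve.

Conversely, let $H\equiv0$ and let $f$ be a Brody curve. Then
\[
 \partial_t\partial_{\bar t}|f'|^2
 =|\nabla_tf'|^2-R(f',\overline{f'},f',\overline{f'})=|\nabla_tf'|^2.
\]
A bounded subharmonic function on $\C$ is constant. Hence $\nabla_tf'=0$, and
\[
 R(f',\overline{f'})f'=[\nabla_t,\nabla_{\bar t}]f'=0.
\]
It follows that $R(v,\bar v)v=0$ on a nonempty open subset of $T^{1,0}M$. On
each fiber this expression is a polynomial in $v$ and $\bar v$ whose
coefficients are the components of $A$. So $A$ and $B$ vanish on a nonempty
open subset of $M$.

To propagate the vanishing, we use a transport equation that also appears in
\cite{CZ,WZ}. Symmetrizing \eqref{eq:b3} in $j,\ell$ and suppressing these
indices, we get $B_{ik,m}+B_{km,i}=-T^r_{mi}B_{rk}$. The three cyclic
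permutations of this equation give
\[
 2B_{ik,m}=-T^r_{mi}B_{rk}+T^r_{ik}B_{rm}-T^r_{km}B_{ri}.
\]
On any holomorphic disc, the components of $\overline B$ therefore solve a
linear system $\partial_{\bar t}u=\Lambda u$ with a smooth matrix $\Lambda$.
After a local change of frame, such a system becomes $\partial_{\bar t}u=0$.
So its solutions obey the identity theorem. Applying this to the complex lines
in coordinate balls, we see that the interior of $\{B=0\}$ is closed. Hence
$B=0$ on $M$.
\end{proof}

\subsection{The quadric}\label{sub:quadric}

The compact quotients of $Q^7$ below are due to Kobayashi--Yoshino \cite{KY}.
The discovery that they carry nonflat metrics with $H\equiv0$ is due to
Qin--Tian \cite{QT}. We give a short verification of the properties that we
need.

Identify $\R^8$ with the octonions, and let $\gamma_u$ be left multiplication
by an imaginary octonion $u$. Then
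$\so(8)=\mathfrak{spin}(7)\oplus\{\gamma_u\}$, where $\mathfrak{spin}(7)$ is
spanned by the commutators of the $\gamma_u$. The real form
$\mathfrak l=\mathfrak{spin}(7)\oplus\{\ii\,\gamma_u\}$ of $\so(8,\C)$ is the
Lie algebra of a subgroup $L\cong\Spin(7,1)$ of $SO(8,\C)$. For $|u|=1$,
$t\in\R$ and $x\in S^7$,
\[
 \exp(t\ii\,\gamma_u)\,x=(\cosh t)\,x+\ii\,(\sinh t)\,ux.
\]
Every point of $Q^7$ has this form, and $S^7=\Spin(7)/G_2$. By the Cartan
decomposition of $L$, we obtain $Q^7=L/G_2$. The isotropy representation of
$G_2$ on $\C^7$ is irreducible, so there is an invariant Hermitian metric
$g_Q$, unique up to scale. Any torsion-free cocompact lattice in $L$ gives a
compact quotient, and such lattices exist by \cite{Borel}.

\begin{proposition}\label{prop:quadric}
The metric $g_Q$ is balanced, has skew curvature and vanishing Chern--Ricci
tensors, and is not Chern flat.
\end{proposition}

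\begin{proof}
The group $G_2$ fixes no nonzero covector, so $\eta=0$.

The Killing form and the conjugation with respect to $\mathfrak l$ define a
nondegenerate $L$-invariant Hermitian form $\beta$ on
$\so(8,\C)=\Lambda^2\C^8$. By invariance, there is $\lambda\in\R$ such that
\[
 \beta(z\wedge v,z\wedge v)=\lambda|v|^2,\qquad v\in T^{1,0}_zQ^7.
\]
The map $(z,v)\mapsto z\wedge v$ is holomorphic and its values span
$\Lambda^2\C^8$. If $\lambda$ were zero, polarization would give $\beta=0$.
Thus $\lambda\ne0$.

The complex bilinear Euclidean form of $\C^8$ induces a holomorphic
Levi-Civita connection on $Q^7$. Along its geodesics $z''$ is a multiple of
$z$, so $z\wedge z'$ is constant. Hence $|z'|$ is constant, and
$\ip{\nabla_tz'}{z'}=0$. If $S$ is the symmetric tensor by which $D$ differs
from this connection, we obtain $\ip{S(v,v)}{v}=0$ for all $v$. By
polarization $S=0$. So $D$ is holomorphic and the curvature is skew.
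Lemma~\ref{lem:ricci}(c), applied to a compact quotient, shows that the Ricci
tensors vanish.

If $g_Q$ were Chern flat, then $Q^7$ would be a Lie group by \cite{Boothby}. A
simply connected Lie group with $\pi_3=0$ is contractible, whereas $Q^7$ is
homotopy equivalent to $S^7$.
\end{proof}

\section{The holonomy splitting}\label{sec:split}

In this section and the next, $(M,g)$ is compact, balanced, and has skew
curvature. By Lemmas~\ref{lem:ricci} and \ref{lem:bochner}, its Ricci tensors
vanish and its holomorphic tensor fields are parallel.

\subsection{The holonomy algebra}

Let $V$ be the holomorphic tangent space at a point of the universal cover
$\widetilde M$, and let $\hh\subset\mathfrak u(V)$ be the holonomy algebra of
$\nabla$. We identify $\hh$-invariant subspaces and tensors with parallel
subbundles and tensor fields on $\widetilde M$. Choose an orthogonal
decomposition
\[
 V=V_0\oplus V_1\oplus\dots\oplus V_k,
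\]
where $\hh$ acts trivially on $V_0$, and irreducibly and nontrivially on each
of the other summands.

\begin{lemma}\label{lem:hol}
We have $R=R_1+\dots+R_k$, where all four arguments of $R_a$ lie in $V_a$ and
$R_a\not\equiv0$. Moreover, $\hh=\hh_1\oplus\dots\oplus\hh_k$, where
$\hh_a\subset\mathfrak{su}(V_a)$ is semisimple.
\end{lemma}

\begin{proof}
Suppose that $R(x,\bar y,z,\bar w)\ne0$, where each vector lies in one of the
summands. Curvature endomorphisms preserve the summands and annihilate $V_0$.
So $z$ and $w$ lie in the same $V_a$, with $a\ge1$. Skew-symmetry in $x,z$ and
in $y,w$ then gives $x,y\in V_a$.

By the Ambrose--Singer theorem, $\hh$ is therefore a direct sum of subalgebras
$\hh_a\subset\mathfrak u(V_a)$, where $\hh_a$ is spanned by parallel
translates of the values of $R_a$. In particular $R_a\not\equiv0$. Since
$\rho^{(1)}=0$, the elements of $\hh_a$ are trace-free. The center of $\hh_a$
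acts by scalars by Schur's lemma, so it is zero.
\end{proof}

The modules $V_1,\dots,V_k$ are pairwise inequivalent, so deck transformations
permute the corresponding subbundles. After replacing $M$ by a finite cover,
we assume that each $V_a$ is defined on $M$.

We use the skew-torsion holonomy theorem in the following form.

\begin{theorem}[Olmos--Reggiani \cite{OR}, Nagy \cite{Nagy}]\label{thm:OR}
Let $\mathfrak k$ be a proper subalgebra of $\so(m,\R)=\Lambda^2\R^m$ that
acts irreducibly on $\R^m$. Then the space of real three-forms $\varphi$ such
that $\iota_x\varphi\in\mathfrak k$ for all $x\in\R^m$ has dimension at most
one.
\end{theorem}

\begin{lemma}\label{lem:selfdual}
Let $a\ge1$, and suppose that $V_a$ has a nonzero invariant complex bilinear
form $q$. Then $q$ is symmetric, $m=\dim V_a\ge4$, and $\hh_a=\so(m,\R)$ in
its standard representation. After scaling $q$, there are unitary frames of
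$V_a$ that are $q$-orthonormal. In any such frame,
$\Omega_{ijk\ell}=R_{i\bar jk\bar\ell}$ is a real alternating four-form.
\end{lemma}

\begin{proof}
By Schur's lemma, $q$ is nondegenerate and is either symmetric or skew. If it
were skew, then $q(R(x,\bar y)z,w)$ would be skew in $x,z$ and symmetric in
$z,w$. Such a tensor vanishes, contrary to $R_a\not\equiv0$. So $q$ is
symmetric, and $V_a$ is the complexification of an irreducible real orthogonal
representation $\R^m$. This gives the required frames.

In these frames $\Omega$ is skew in $i,k$, in $j,\ell$, and in $k,\ell$. Hence
it is alternating. It is real because
$\overline{\Omega_{ijk\ell}}=\Omega_{ji\ell k}=\Omega_{ijk\ell}$. Choose a
point where $\Omega\ne0$. Then $m\ge4$, and the three-forms $\iota_y\Omega$,
$y\in\R^m$, span a space of dimension at least four. Their contractions with
real vectors are real elements of $\hh_a^\C$, and so lie in $\hh_a$.
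Theorem~\ref{thm:OR} gives $\hh_a=\so(m,\R)$.
\end{proof}

The irreducible summands of $\hh^\C$ are nontrivial and self-dual. For
$m\ge4$, the standard representation of $\so(m)$ does not occur in its adjoint
representation. Lemma~\ref{lem:selfdual} therefore implies
\begin{equation}\label{eq:nohom}
 \operatorname{Hom}_{\hh}(V,\hh^\C)=0.
\end{equation}

\subsection{Splitting of the torsion and of the metric}

We write $T_x=T(x,\cdot)$, and similarly for other tensors of this type.

\begin{lemma}\label{lem:T01}
There is a decomposition $T=T^0+T^1$ into skew-symmetric tensors, where $T^0$
is parallel and $T^1_x\in\hh^\C$ for all $x$. Moreover,
$T(V_a,V_a)\subset V_a$, and $T(V_a,V_b)=0$ for $a\ne b$.
\end{lemma}

\begin{proof}
The algebra $\hh^\C$ defines a parallel subbundle of
$\operatorname{End}(T^{1,0}M)$. Let $T^1_x$ be the orthogonal projection of
$T_x$ to it, and put $T^0=T-T^1$. By \eqref{eq:b1} and \eqref{eq:skew},
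\begin{equation}\label{eq:dbarT}
 (\nabla_{\bar y}T)_x=-2R(x,\bar y)\in\hh^\C.
\end{equation}
Hence $T^0$ is holomorphic, and therefore parallel. The holonomy group of
$\widetilde M$ is compact by Lemma~\ref{lem:hol}. By \eqref{eq:nohom}, the
average of $T^1$ over this group vanishes. So $T^0$ is the average of $T$.
Thus $T^0$ and $T^1$ are skew-symmetric.

For $x\in V_a$ and $y\in V_b$, the vector $T^1_xy=-T^1_yx$ lies in
$V_a\cap V_b$. So $T^1$ has the asserted block form. Now consider a component
$V_a\otimes V_b\to V_c$ of the invariant tensor $T^0$. It vanishes if some
positive index occurs exactly once among $a,b,c$. For $a\ge1$, the component
$\Lambda^2V_a\to V_0$ vanishes by Lemma~\ref{lem:selfdual}. By Schur's lemma,
the only remaining mixed components are
\[
 T(x,y)=\alpha_a(x)\,y,\qquad x\in V_0,\quad y\in V_a,\quad a\ge1,
\]
where $\alpha_a$ is a parallel section of $V_0^*$.

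For these $x$ and $y$, identity \eqref{eq:b3} and Lemma~\ref{lem:hol} give
$\nabla_xR_a=-\alpha_a(x)R_a$. By Hermitian symmetry,
$\nabla_{\bar x}R_a=-\overline{\alpha_a(x)}R_a$. Consequently
\[
 x\bigl(|R_a|^2\bigr)=-2\alpha_a(x)|R_a|^2.
\]
At a point of $M$ where $|R_a|^2$ attains its positive maximum, $\alpha_a$
vanishes. Since $\alpha_a$ is parallel, it vanishes everywhere.
\end{proof}

\begin{proposition}\label{prop:split}
The Hermitian manifold $\widetilde M$ is a product
$M_0\times M_1\times\dots\times M_k$, where $M_a$ has tangent bundle $V_a$.
The factor $M_0$ is a complex Lie group with a left invariant metric. On each
factor, the group of holomorphic isometries acts cocompactly.
\end{proposition}

\begin{proof}
Let $\nabla^{LC}$ be the Levi-Civita connection. For real vectors $u,v,w$, the
quantity $g(\nabla^{LC}_uv-\nabla_uv,w)$ is a linear combination of
$g(T(u,v),w)$ and its permutations. If each vector lies in one of the real
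distributions underlying the $V_a$, then Lemma~\ref{lem:T01} shows that it
vanishes unless all three lie in the same one. Thus these distributions are
$\nabla^{LC}$-parallel, and de Rham's theorem gives a Riemannian product. For
the same reason, the complex structure on each distribution is
$\nabla^{LC}$-parallel along the others. So the product is Hermitian.

The deck group preserves the factors and acts cocompactly on each of them. The
factor $M_0$ is complete, simply connected and Chern flat, with parallel
torsion $T^0$. A parallel unitary frame on it is holomorphic and has constant
brackets. It therefore makes $M_0$ a complex Lie group, as in \cite{Boothby}.
\end{proof}

\section{The irreducible factors and the classification}\label{sec:factors}

Fix $a\ge1$ and put $m=\dim M_a$. In the next three subsections, all tensors
and connections are restricted to $M_a$.

\subsection{Exclusion of flat affine factors}

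\begin{lemma}\label{lem:notflat}
The connection $D$ is not flat on $M_a$.
\end{lemma}

\begin{proof}
Suppose that it is flat. It is torsion-free, and it is complete by
Proposition~\ref{prop:brody}. So $(M_a,D)$ is the affine space $\C^m$. In
affine coordinates $\Gamma^\ell_{ik}=-\Gamma^\ell_{ki}$, that is,
$\partial_ig_{k\bar\ell}=-\partial_kg_{i\bar\ell}$. Then
$\partial_j\partial_ig_{k\bar\ell}$ is symmetric in $j,i$ and skew in $i,k$,
and so it vanishes. By conjugation
$\partial_{\bar j}\partial_{\bar i}g_{k\bar\ell}=0$. Thus the coefficients of
$g$ are polynomials in $z$ and $\bar z$.

Holomorphic isometries preserve $D$. They therefore form the real algebraic
group $I$ of complex affine maps that preserve this polynomial tensor. By
Mostow's theorem \cite{Mostow}, $I=U\rtimes S$, where $U$ is connected and
unipotent, and $S$ is an algebraic subgroup acting completely reducibly in the
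affine representation on $\R^{2m}\oplus\R$. An invariant complement to
$\R^{2m}$ gives a fixed point of $S$ in $\C^m$. So $S$ is a closed group of
isometries with a fixed point, and is compact.

Since $I$ acts cocompactly, so does $U$. In particular $U$ is nontrivial. A
nonzero central element of its Lie algebra defines a nonzero $U$-invariant
holomorphic vector field $Z$. By cocompactness, $|Z|^2$ attains its maximum.
On the other hand,
\[
 g^{i\bar j}\partial_i\partial_{\bar j}|Z|^2
 =|\nabla'Z|^2-\rho^{(2)}(Z,\bar Z)=|\nabla'Z|^2.
\]
By the strong maximum principle, $|Z|$ is constant and $Z$ is parallel. This
is impossible, because $V_a$ is irreducible and nontrivial.
\end{proof}

\subsection{A holomorphic metric of constant curvature}

\begin{lemma}\label{lem:q}
We have $m\ge4$, and after scaling $g$ there is a parallel symmetric form $q$
on $M_a$ with the following properties. There are unitary frames that are
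$q$-orthonormal, the tensor $q(T(x,y),z)$ is alternating, $Dq=0$, and the
curvature of $D$ is
\begin{equation}\label{eq:W}
 W(x,y)z=q(y,z)x-q(x,z)y.
\end{equation}
\end{lemma}

\begin{proof}
The connection $D^0=\nabla-\frac12T^1=D+\frac12T^0$ is holomorphic and is
defined on the compact manifold $M$. Its torsion is $T^0$. Its curvature $W^0$
is a holomorphic tensor on $M$, and hence is $\nabla$-parallel. Since
$T^1_x\in\hh^\C$, the tensor $W^0$ takes values in $\hh^\C$, and every
$\nabla$-parallel holomorphic tensor is $D^0$-parallel. In particular
$D^0T^0=0$ and $D^0W^0=0$.

The Bianchi identities for $D^0$ now say that
$\mathfrak g=\hh_a^\C\oplus V_a$ is a Lie algebra, if the bracket of
$\hh_a^\C$ is extended by
\[
 [h,x]=hx,\qquad [x,y]=-W^0(x,y)-T^0(x,y).
\]
This is Nomizu's construction; see \cite[Chapter~X]{KN}. The Killing form of
$\mathfrak g$ is negative definite on $\hh_a$. By \eqref{eq:nohom}, it makes
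$\hh_a^\C$ orthogonal to $V_a$.

Suppose that the Killing form vanishes on $V_a$. Then $V_a$ is its kernel, and
is a solvable ideal by Cartan's criterion. The proper submodule $[V_a,V_a]$ of
$V_a$ must be zero. Hence $W^0=0$ and $T^0=0$ on $M_a$, contrary to
Lemma~\ref{lem:notflat}.

Thus $V_a$ has a nonzero invariant bilinear form $q$. By
Lemma~\ref{lem:selfdual}, $\hh_a=\so(m,\R)$ with $m\ge4$. This algebra has no
nonzero invariant tensor of order three. Hence $T^0=0$ on $M_a$. It follows
that $D=D^0$, that $T_x\in\so(m,\C)$ for all $x$, and that $Dq=0$.

The curvature $W=W^0$ is then an $\so(m,\C)$-invariant tensor with the
symmetries of a Riemannian curvature tensor. So it equals $\kappa$ times the
right side of \eqref{eq:W}, for a constant $\kappa\in\C$. By
Lemma~\ref{lem:notflat}, $\kappa\ne0$. Starting from $q$ normalized as in
Lemma~\ref{lem:selfdual}, replace $q$ by $\kappa q$ and $g$ by $|\kappa|g$.
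\end{proof}

\subsection{The cross product}

We recall some standard facts. A \emph{cross product} on a real or complex
vector space with a nondegenerate symmetric form $q$ is a bilinear map
$\sigma$ such that $q(\sigma(x,y),z)$ is alternating and
\begin{equation}\label{eq:cross}
 q(\sigma(x,y),\sigma(x,y))=q(x,x)q(y,y)-q(x,y)^2.
\end{equation}
We also write $\sigma$ for the associated three-form. By Hurwitz's theorem, a
cross product in dimension $m\ge4$ exists only for $m=7$. On $\C^7$, and on
Euclidean $\R^7$, it is unique up to an orthogonal transformation
\cite{BrownGray}. Its stabilizer is $G_2^\C$ or $G_2$, respectively. Put
$\psi=*\sigma$. The tangent space at $\sigma$ to its orbit under the
orthogonal group is $\{\iota_\xi\psi\}$, where $\xi$ ranges over all vectors.
Contraction with $\psi$ is an invertible map from bivectors to two-forms. See
\cite[Section~2]{Bryant} for the real statements; the complex ones follow by
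complexification.

\begin{proposition}\label{prop:unique}
We have $m=7$. Up to scaling and holomorphic isometry, there is at most one
Hermitian manifold that occurs as a factor $M_a$ with $a\ge1$.
\end{proposition}

\begin{proof}
Normalize $g$ and $q$ as in Lemma~\ref{lem:q}, and put $\sigma=\frac12T$. The
connection $\nabla=D+\sigma$ has no curvature of type $(2,0)$. Therefore
\[
 W(y,x)+(D_y\sigma)_x-(D_x\sigma)_y+[\sigma_y,\sigma_x]=0.
\]
Applying this to $x$, we obtain
\[
 W(y,x)x+\sigma_x^2y+(D_x\sigma)_xy=0.
\]
As operators on $y$, the first two terms are $q$-symmetric and the third is
$q$-skew. Hence
\[
 \sigma_x^2y=-W(y,x)x,\qquad (D_x\sigma)_x=0.
\]
Pairing the first equation with $y$ gives \eqref{eq:cross}. So $\sigma$ is a
cross product, and $m=7$.

Since $\sigma_xx=0$, we have $(\nabla_x\sigma)_x=(D_x\sigma)_x=0$. Thus
$\nabla'T$ is alternating in its three lower indices, and \eqref{eq:b2} gives
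\begin{equation}\label{eq:dT}
 T^\ell_{ik,j}=-\tfrac13\Jac^\ell_{jik}.
\end{equation}

From now on we use frames that are both unitary and $q$-orthonormal. They
define a parallel real structure on the tangent bundle. We claim that $\sigma$
is real on the nonempty open set $\mathcal U=\{R\ne0\}\subset M_a$. By
\eqref{eq:dbarT},
\[
 \sigma_{ik\ell,\bar j}=-\Omega_{ijk\ell}=\Omega_{jik\ell},
\]
where $\Omega$ is the real four-form of Lemma~\ref{lem:selfdual}. The form
$\sigma$ is a cross product at every point, so its covariant derivatives are
tangent to its $O(7,\C)$-orbit. Hence, at each point, there is a linear map
$\xi$ such that $\iota_y\Omega=\iota_{\xi(y)}\psi$ for all $y$. Contracting
again with $y$ gives $\psi(\xi(y),y,\cdot,\cdot)=0$, and so
$\xi(y)\wedge y=0$. Therefore $\xi$ is a scalar, and $\Omega$ is a multiple of
$\psi$. At a point of $\mathcal U$, it follows that $\sigma=\mu\sigma_0$ for
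some $\mu\in\C$ and some real three-form $\sigma_0$. Equation \eqref{eq:cross}
with $x=e_1$ and $y=e_2$ gives $\mu^2>0$. This proves the claim.

On $\mathcal U$ we thus have $T^\ell_{ik,\bar j}=\overline{T^\ell_{ik,j}}$.
Together with \eqref{eq:dbarT} and \eqref{eq:dT}, this yields
\begin{equation}\label{eq:RJ}
 R_{i\bar jk\bar\ell}=\tfrac16\Jac^\ell_{jik}.
\end{equation}
All real cross products are orthogonally equivalent, so $|R|$ is constant on
$\mathcal U$. Hence $\mathcal U$ is closed, and $\mathcal U=M_a$.

The frames in which $\sigma$ is the standard real cross product now form a
principal $G_2$-bundle over $M_a$. Call a tensor \emph{universal} if its
components in these frames are constants that do not depend on $M_a$. The
tensors $T$, $\nabla T$ and $R$ are universal by \eqref{eq:dbarT},
\eqref{eq:dT} and \eqref{eq:RJ}.

Split the connection form of $\nabla$ according to
$\so(7)=\mathfrak g_2\oplus\mathfrak g_2^\perp$. The first part defines a
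Hermitian connection $\nabla^*$. The second part is the tensor
$\nabla-\nabla^*$. It is determined by $\nabla\sigma$, and so it is universal.
Universal tensors are $G_2$-invariant and $\nabla^*$-parallel. It follows that
the torsion and curvature of $\nabla^*$ are universal and
$\nabla^*$-parallel. Moreover, $\nabla^*$ is complete, since it preserves a
complete metric.

Given two such factors, a linear map matching two adapted frames therefore
extends to a diffeomorphism preserving $\nabla^*$, by the equivalence theorem
for complete connections with parallel torsion and curvature on simply
connected manifolds \cite[Chapter~VI, Section~7]{KN}. The metric and the
complex structure are $\nabla^*$-parallel, so this diffeomorphism is a
holomorphic isometry.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Proposition~\ref{prop:brody} shows that (i) and (ii) are equivalent and imply
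$\Br(M)=T^{1,0}M$.

Assume (ii). By Propositions~\ref{prop:split} and \ref{prop:unique},
$\widetilde M$ is the product of a complex Lie group and rescaled copies of a
single seven-dimensional model, which does not depend on $M$. By
Proposition~\ref{prop:quadric}, this conclusion applies to a compact quotient
of $Q^7$. Since $Q^7$ is simply connected, seven-dimensional and not Chern
flat, it is that model. This proves (iii).

Assume (iii). By Proposition~\ref{prop:quadric}, $g$ has skew curvature and
$\rho^{(1)}=0$, and it is Chern flat exactly when $k=0$. By
Lemma~\ref{lem:ricci}(a), $g$ is balanced. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
A Chern flat metric has skew curvature, so $\Br(M)=T^{1,0}M$ in that case.
Conversely, suppose that $\Br(M)$ is somewhere dense, and apply
Theorem~\ref{thm:class}. If $n\le6$, then $k=0$. If $n=7$, then either $k=0$
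or $\widetilde M=Q^7$. For every $n\ge7$, the product of a compact quotient of
$Q^7$ with a flat torus of dimension $n-7$ has $k=1$.
\end{proof}

The two theorems also describe what is left of the balanced case. A compact
balanced counterexample to Conjecture~\ref{conj} of dimension at most six must
have $B\not\equiv0$ and a nowhere dense set $\Br(M)$. In dimension four,
moreover, neither $K_M$ nor $K_M^{-1}$ can be pseudoeffective.

\end{document}
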